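\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\Alg}{\mathcal A}
\newcommand{\bA}{\bar{\mathcal A}}
\newcommand{\EA}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\HD}{\mathcal H}
\newcommand{\K}{\mathsf K}
\newcommand{\bdy}{\partial}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\SFC}{\mathit{SFC}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSDA}{\widehat{\mathit{BSDA}}}
\newcommand{\CAa}{\widehat{\mathit{CA}}}
\newcommand{\CDa}{\widehat{\mathit{CD}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
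\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Cornered Floer homology for arbitrary decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas, Lipshitz, and Manolescu extended Heegaard Floer homology to 3-manifolds whose boundary is divided into two faces by a single circle. We define invariants of 3-manifolds with any number of faces and corners, and prove a pairing theorem for every way of gluing faces in pairs, self-gluings included. The gluing is expressed by an explicit sum over trees in a ribbon graph. As a consequence, $\HFa$ of a triangulated 3-manifold is computed by a local state sum, built from a finite list of modules that does not depend on the manifold.
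\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heegaard Floer homology $\HFa(Y)$ of a closed, oriented $3$-manifold is the homology of a chain complex $\CFa(Y)$ over $\FF_2$, due to Ozsv\'ath and Szab\'o~\cite{OS}. Juh\'asz's complex $\SFC$ generalizes it to sutured manifolds~\cite{Ju}. Both are defined globally, from a Heegaard diagram. One would like to know how finely $Y$ can be cut up, so that the complex can still be rebuilt from invariants of the pieces.

Cuts along disjoint surfaces are handled by the bordered Floer homology of Lipshitz, Ozsv\'ath, and Thurston~\cite{LOT1,LOT2}, and by Zarev's sutured version of it~\cite{Z1}. A surface parametrized by an arc diagram $\cZ$ has a differential algebra $\Alg(\cZ)$, a $3$-manifold bounded by the surface has modules $\BSA$ and $\BSD$, and
\[
\SFC(Y_0\cup Y_1)\simeq \BSA(Y_0)\boxtimes\BSD(Y_1).
\]

Cornered Floer homology allows the cuts to meet. Building on~\cite{DM}, Douglas, Lipshitz, and Manolescu proved invariance and pairing theorems for $3$-manifolds with two faces and one circular corner, glued two at a time along one face~\cite[Theorems 1 and 2]{DLM}. They observed that their framework excludes a boundary made of three faces meeting along three circles, and raised the problem of general corners~\cite[Section 11]{DLM}. Later work has treated general gluings one dimension lower. Manion and Rouquier described the gluing of surfaces by a tensor product of $2$-representations~\cite{MRo}, and Shende and Zhou showed that Fukaya categories of symmetric products form an open two-dimensional field theory~\cite{SZ}. The extension to dimension three is left open in~\cite{MRo}; the results in that direction known to us concern particular bimodules~\cite{Ma,CM}.

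This paper removes the restrictions on faces, corners, and gluings. We work with sutured manifolds throughout. A \emph{cornered $3$-manifold} is a bordered sutured manifold $Y$, possibly disconnected, whose bordered boundary is cut into \emph{faces} along disjoint arcs running from $R_-$ to $R_+$, the \emph{corners}. A circular corner with a basepoint, as in~\cite{DLM}, becomes such an arc when a neighborhood of the basepoint is removed. The faces are parametrized by arc diagrams $\cZ_1,\dots,\cZ_n$, which join end to end to form an arc diagram $\cW$. Each face has a finite-dimensional differential algebra $\EA(\cZ_i)$, in which strands may run into the corners. A restricted tensor product of these is a quotient $\bA(\cW)$ of $\Alg(\cW)$, quasi-isomorphic to it.

\begin{theorem}\label{thm:inv}
A Heegaard diagram for a cornered $3$-manifold $Y$ determines a finite-dimensional right differential module $\CAa(Y)$ over $\bA(\cW)$, and a finitely generated type $D$ structure $\CDa(Y)$ over $\bA(-\cW)$. Up to homotopy equivalence they depend only on $Y$, and $\CAa$ takes disjoint unions to tensor products. The restriction of $\CAa(Y)$ to $\Alg(\cW)$ is quasi-isomorphic to the bordered sutured invariant $\BSA$ of the smoothing of $Y$.
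\end{theorem}

Now glue some of the faces of $Y$ in pairs, matching corners with corners, and suppose that the result $Y^\sharp$ is again a cornered $3$-manifold. Two glued faces may lie on the same component of $Y$, or be adjacent, and any number of corners may be identified with one another. The quotient of $\cW$ by the gluing is a ribbon graph $G$. In Section~\ref{sec:junction} we define a combinatorial \emph{junction module} $\K(G)$, whose differential is a sum over certain trees in $G$. Our main result is the following pairing theorem.

\begin{theorem}\label{thm:pair}
For every such gluing there is a homotopy equivalence
\[
\CDa(Y^\sharp)\simeq \CAa(Y)\boxtimes \K(G).
\]
In particular, if all the faces are glued, the right side is a finite-dimensional chain complex homotopy equivalent to $\SFC(Y^\sharp)$.
\end{theorem}

The module $\CAa$ is obtained from $\CDa$ by an explicit formula, so the theorem can be iterated. In the setting of~\cite{DLM} the graph $G$ is a tripod, and $\K(G)$ is the reduction to $\bA$ of the trimodule $\mathsf T_{DDD}$ through which the pairing theorem of that paper is expressed.

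Theorem~\ref{thm:pair} applies to any decomposition of a closed $3$-manifold along a two-dimensional polyhedron, even one with vertices, after one ball is removed and a suture is suitably placed on its boundary (Section~\ref{sec:closed}). In the extreme case of a triangulation, finitely many pieces suffice for all $3$-manifolds.

\begin{theorem}\label{thm:state}
There is a finite list of cornered $3$-balls, called tiles, with the following property. Let $Y$ be a closed, connected, oriented $3$-manifold, triangulated with $v$ vertices. Then a tile $T_t$ can be assigned to each tetrahedron $t$ so that
\[
\CFa(Y)\otimes(\FF_2^2)^{\otimes(v-1)}\simeq
\Bigl(\ \bigoplus_{x}\bigotimes_t \CAa(T_t)\,I_t(x),\ \ \sum_t\bdy_t+\sum_f\delta_f+\sum_e\delta_e\Bigr).
\]
Here $x$ assigns one of $32$ states to each triangle, $I_t(x)$ is an idempotent determined by the states on the faces of $t$, and $\bdy_t$ is the differential of $\CAa(T_t)$. For a triangle $f$ or an edge $e$, the operator $\delta_f$ or $\delta_e$ involves only the tetrahedra that contain it.
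\end{theorem}

As in~\cite{DLM}, the pairing theorem is reduced to computing the bordered invariant of a neighborhood of the faces. When $G$ is a union of stars, one expects a direct analogue of $\mathsf T_{DDD}$. When $G$ has cycles, that analogue does not in general square to zero. The new ingredient is a rule for selecting trees, which resembles external activity in Tutte's theory of spanning trees~\cite{Tu}. To prove that the resulting module is the right one, we subdivide $G$ until a module of this form is determined by its shortest terms, and then undo the subdivision. The ideas of determining a bimodule from its shortest terms, and of enlarging the diagram to make this possible, come from the work of Lipshitz, Ozsv\'ath, and Thurston on arc-slides~\cite{LOT4}. For graphs without vertices we recover the type $DD$ identity bimodule~\cite{LOT4,AL}.

Like~\cite{DLM}, this paper treats only the hat theory over $\FF_2$, and proves invariance only up to homotopy equivalence. We do not construct maps for $4$-dimensional cobordisms. The tiles can be computed algorithmically, but we have not tabulated them.

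Section~\ref{sec:alg} describes the algebras, and Section~\ref{sec:bs} collects what we need from bordered sutured theory. In Section~\ref{sec:junction} we define and compute the junction modules. Theorems~\ref{thm:inv} and~\ref{thm:pair} are proved in Section~\ref{sec:cornered}, and Theorem~\ref{thm:state} in Section~\ref{sec:closed}.

\subsubsection*{Conventions}
Coefficients are in $\FF_2$, and manifolds are compact and oriented. The Floer complexes are ungraded except in Section~\ref{sec:gr}. If $M$ is a differential module, then $M\boxtimes N$ is defined for every type $D$ structure $N$, bounded or not, and respects homotopy equivalences of $N$.

\section{The algebras and algebra-modules}\label{sec:alg}

\subsection{The algebra associated to an arc diagram}
An \emph{arc diagram} $\cZ$ is a finite disjoint union of oriented closed intervals, with finitely many interior \emph{points} matched in \emph{pairs}, such that surgery along all the pairs produces no circle~\cite{Z1}. The endpoints of the intervals are the \emph{ends} of $\cZ$. The components of the complement of the points are its \emph{segments}. The surface $F(\cZ)$ is obtained from $\cZ\times[0,1]$ by attaching a $1$-handle along each pair in $\cZ\times\{0\}$. An end $e$ gives a \emph{side} $e\times[0,1]$ of $F(\cZ)$, which contains one suture point and runs from the negative to the positive part of $\bdy F(\cZ)$.

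The algebra $\Alg(\cZ)$ has a basis of strand diagrams. Such a diagram consists of some positively oriented chords between points, and some \emph{horizontal} pairs. The initial points of the chords lie in distinct pairs that are not horizontal, and so do the terminal points. The product is concatenation, the differential resolves crossings, and diagrams with double crossings are zero. Basic idempotents correspond to sets of pairs.

The diagrams that cover some segment at least twice span a differential ideal. Let $\pi\colon\Alg(\cZ)\to\bA(\cZ)$ be the quotient by this ideal. The next lemma is known for pointed matched circles~\cite{LOT2}; compare also~\cite[Section 10.2]{DLM}.

\begin{lemma}\label{lem:qi}
The map $\pi$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The differential preserves the multiplicities on the segments. Fix multiplicities whose value on some segment is $n\ge2$, and call the $n$ chords covering that segment long. Filter the corresponding summand lexicographically, first by the total length of the long chords and then by the sum of the squares of the lengths of the other chords. Resolving a crossing strictly lowers the filtration unless both strands are long.

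Now fix the other strands, and the sets of initial and terminal points of the long chords. The remaining choice is a permutation in $S_n$, and the number of crossings involving the other strands does not depend on it. So the associated graded complex is a sum of copies of the nilCoxeter algebra on $n$ strands. That algebra is acyclic, because its unit is the differential of a single crossing.
\end{proof}

Consequently, restriction $\pi^*$ and derived induction along $\pi$ are inverse equivalences of derived categories~\cite[Theorem 10.12.5.1]{BL}. In particular, every $A_\infty$-module over $\Alg(\cZ)$ is homotopy equivalent to $\pi^*M$ for some differential $\bA(\cZ)$-module $M$; see~\cite[Section 2.4]{LOT2}.

\subsection{The multiplicity-one basis}\label{sec:basis}
Let $S$ be a set of segments. A point is \emph{inner} if both adjacent segments lie in $S$. It is a \emph{start} if only the following segment does, and a \emph{finish} if only the preceding one does. A basis element of $\bA(\cZ)$ is determined by a triple $(I,S,B)$. Here $I$ is its left idempotent, $S$ is its support, and $B$ is its set of \emph{breaks}, the inner points where one chord ends and another begins. Call the starts and breaks \emph{departures}, and the finishes and breaks \emph{arrivals}.

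A triple comes from a strand diagram exactly when no segment of $S$ contains an end and the following holds.
\begin{itemize}
\item[$(*)$] The departures lie in distinct pairs of $I$. If $I_0$ is the set of the other pairs of $I$, then the arrivals lie in distinct pairs outside $I_0$.
\end{itemize}
The horizontal pairs are those of $I_0$, and the right idempotent consists of $I_0$ and the pairs of the arrivals. Two chords never cross, so the operations are as follows.
\begin{itemize}
\item The differential $d(I,S,B)$ is the sum of the triples $(I,S,B\cup\{a\})$, over the inner points $a\notin B$ whose pair is in $I_0$.
\item The product $(I,S,B)(I',S',B')$ vanishes unless the idempotents match, $S$ and $S'$ are disjoint, and any arrival of the first factor and departure of the second that lie in the same pair are equal. In that case it is $(I,S\cup S',B\cup B'\cup B'')$, where $B''$ is the set of starts of $S$ that are finishes of $S'$.
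\end{itemize}

We also need the Maslov component $\iota$ of the grading. It is the number of crossings, minus the sum of the average multiplicities of the support at the initial points of all strands~\cite[Section 3.3]{LOT1}. Horizontal strands contribute equally to both terms. Hence
\begin{equation}\label{eq:iota}
\iota(I,S,B)=-\tfrac12\,\#\{\text{starts}\}-|B|.
\end{equation}

\subsection{Auxiliary pairs}
To add an \emph{auxiliary pair} to $\cZ$, insert a new point $b$ in some segment, add a new interval with a single point $b'$, and match $b$ with $b'$. Surgery on this pair creates no circle, so the result is an arc diagram.

Let $\cZ'$ be obtained by adding several auxiliary pairs. There are two homomorphisms of differential algebras
\[
i\colon\Alg(\cZ)\to\Alg(\cZ'),\qquad q\colon\Alg(\cZ')\to\Alg(\cZ).
\]
The non-unital map $i$ leaves the auxiliary pairs unoccupied. It is an isomorphism onto $p\Alg(\cZ')p$, where $p$ is the sum of the basic idempotents containing no auxiliary pair. The map $q$ erases the auxiliary pairs from a diagram if they are all horizontal, and otherwise sends the diagram to zero. It is a homomorphism because no strand can cross a horizontal strand twice, and because products and resolutions never turn a moving strand into a horizontal one. Both maps descend to $\bA$, where $i$ is again an isomorphism onto $p\bA(\cZ')p$.

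\subsection{Faces and corners}
Let $\EA(\cZ)$ have as basis all triples satisfying $(*)$, with segments that contain ends now allowed. Define its differential and product by the rules above. Thus one strand may enter or leave through each end. This is a differential algebra: after adding an auxiliary pair near each end, every required identity among basis elements with disjoint supports becomes an identity in $\bA$. It is the multiplicity-one counterpart of the algebra-modules of~\cite{DM,DLM}, with all the ends treated at once.

\begin{definition}
A \emph{cornered arc diagram} is an arc diagram $\cW$ with finitely many \emph{corners} in the interiors of its segments, together with a partition of the intervals obtained by cutting at the corners into \emph{faces} $\cZ_1,\dots,\cZ_n$, each closed under the matching.
\end{definition}

The \emph{restricted tensor product} of the $\EA(\cZ_i)$ is the subalgebra of $\bigotimes_i\EA(\cZ_i)$ spanned by the tensors of basis elements that cover no end of $\cW$, and that cover both or neither of the two ends at each corner. The rules of Section~\ref{sec:basis} refer only to the points, so cutting supports at the corners identifies $\bA(\cW)$ with this subalgebra. For gluing theorems at the level of the full algebras, see~\cite{DM,MRo}.

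\section{Some bordered sutured Floer homology}\label{sec:bs}

We use the following results of Zarev~\cite{Z1,Z2}, which extend those of~\cite{LOT1,LOT2}; a summary is given in~\cite[Section 2]{AL}.

\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} A bordered sutured manifold with bordered boundary $F(\cW)$ is represented by a Heegaard diagram $(\Sigma,\alpha,\beta)$. The boundary of $\Sigma$ consists of $\cW$ and a sutured part, which must meet every component of $\Sigma\setminus\alpha$ and of $\Sigma\setminus\beta$. Any two diagrams are related by isotopies, handleslides, and stabilizations away from $\bdy\Sigma$, and there is a diagram that is admissible and nice.

A provincially admissible diagram gives a left type $D$ structure $\BSD$ over $\Alg(-\cW)$ and a right $A_\infty$-module $\BSA$ over $\Alg(\cW)$. Their homotopy types are invariants, and they are bounded if the diagram is admissible. The idempotent of a generator of $\BSD$ consists of the pairs whose $\alpha$-arcs it does not occupy. If $\cW$ is empty, both invariants are $\SFC$. If $\cW$ is a disjoint union, there are also bimodules, and the type $DD$ bimodule is $\BSD$ over the tensor product of the algebras.

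\item\label{B2} Gluing a type $A$ boundary to a type $D$ boundary corresponds, up to homotopy equivalence, to $\boxtimes$, provided one of the two diagrams is admissible.

\item\label{B3} The type $DA$ bimodule of the identity cobordism $F(\cZ)\times[-1,1]$ is homotopy equivalent to the identity bimodule of $\Alg(\cZ)$.

\item\label{B4} Suppose a domain $D$ contributes $a\otimes y$ to the differential of a generator $x$ of $\BSD$. Then $D$ is nonnegative, it vanishes along the sutured boundary, its multiplicities along the bordered boundary are those of $a$, and
\[
e(D)+n_x(D)+n_y(D)-\iota(a)=1.
\]
Here $e$ is the Euler measure and $n_x$, $n_y$ are the point measures. This is the embedded index formula.
\end{enumerate}

We need only one count of holomorphic curves. The same count is used in~\cite[Section 3]{LOT4} and in the proof of~\cite[Theorem 3]{DLM}.

\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*),resume]
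\item\label{B5} Let a region $R$ be an embedded $4k$-gon whose edges repeat the pattern: bordered boundary, $\alpha$, $\beta$, $\alpha$. Suppose its $\alpha$-edges lie on distinct $\alpha$-arcs, and $R$ is a domain from $x$ to $y$. Then $R$ contributes the product of its $k$ chords, with coefficient one.
\end{enumerate}
Indeed, by the Riemann mapping theorem, $R$ has a $k$-fold branched covering map to the strip with the required boundary conditions, unique up to translation. The chords commute, so the order in which they occur does not matter.

The identity cobordism has a standard diagram $\HD(\cZ)$. Remove from $\cZ\times[-1,1]$ a small disk around $(a,0)$ for each point $a$. For each pair $m=\{a,a'\}$, identify the two new boundary circles by a reflection, so that the remaining parts of $\{a,a'\}\times[0,1]$ join into an arc $\alpha_m^+$ and those of $\{a,a'\}\times[-1,0]$ join into an arc $\alpha_m^-$. The identified circle is $\beta_m$. It meets each of $\alpha^+_m$ and $\alpha^-_m$ once. The sutured boundary is $\bdy\cZ\times[-1,1]$.

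The maps $i$ and $q$ correspond to two operations on Heegaard diagrams. To \emph{erase} an auxiliary pair, delete its $\alpha$-arc and regard the emptied interval as sutured boundary. To \emph{puncture} a diagram at a position $b$ on its bordered boundary, remove a small disk near $b$, and divide the new boundary circle into a sutured arc and an interval with one point $b'$. Then join $b$ to $b'$ by a short $\alpha$-arc, and add a $\beta$-circle parallel to the new boundary circle. Both operations preserve provincial admissibility.

\begin{lemma}\label{lem:aux}
Let $\cD'$ be obtained from an arc diagram $\cD$ by adding auxiliary pairs.
\begin{enumerate}[label=(\alph*)]
\item If $\HD'$ is provincially admissible with boundary $-\cD'$, and $\HD$ is obtained by erasing the auxiliary pairs, then $\BSD(\HD)\simeq q_*\BSD(\HD')$.
\item If $\HD$ is provincially admissible with boundary $-\cD$, and $\HD^\circ$ is obtained by puncturing at the new points, then $\BSD(\HD^\circ)\simeq i_*\BSD(\HD)$.
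\end{enumerate}
\end{lemma}
\begin{proof}
(a) The generators that survive $q$ are those that occupy no auxiliary arc. A curve between two of them has a coefficient surviving $q$ only if none of its chords ends on an auxiliary arc. Such a curve has no boundary on those arcs, so it is a curve for $\HD$. Conversely, every curve for $\HD$ is a curve for $\HD'$ of this kind, and the coefficients correspond under $q$. With the same generic almost complex structure, the two type $D$ structures are therefore equal.

(b) Let $E$ be obtained from $\HD(\cD')$ by erasing the auxiliary pairs on the type $A$ side. Comparing curves as in (a) shows that $\BSDA(E)$ is the restriction along $i$ of $\BSDA(\HD(\cD'))$. By~\ref{B3}, tensoring with $\BSDA(E)$ is therefore homotopy equivalent to $i_*$.

On the other hand, $E$ is the diagram $\HD(\cD)$ punctured on its type $D$ side. So $E\cup\HD$ is obtained by puncturing $\HD(\cD)\cup\HD$. The latter represents the same manifold as $\HD$. Heegaard moves can be performed away from the punctures, so $E\cup\HD$ represents the same manifold as $\HD^\circ$. For the same reason we may assume that $\HD$ is admissible. Now apply~\ref{B2}.
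\end{proof}

\section{The junction modules}\label{sec:junction}

\subsection{Combinatorial description}
Let $\cZ$ be an arc diagram, and partition some of its ends into cyclically ordered sets. Identifying each set to a \emph{vertex} gives a ribbon graph $G$. The other ends are \emph{free}.

Let $N(G)$ be the oriented ribbon surface. It is the union of $\cZ\times[-1,1]$ with a $2k$-gon for each vertex of valence $k$, attached along alternate edges in the given cyclic order. Let $\cD(G)$ be its boundary, with the arcs $e\times(-1,1)$ removed for the free ends $e$. Thus $\cD(G)$ is made by joining, end to end, a copy $\cZ\times\{1\}$ of $\cZ$ and a copy $\cZ\times\{-1\}$ of $-\cZ$. Each point $a$ gives two points $a^\pm$ of $\cD(G)$, and each pair $m$ gives two pairs $m^\pm$. We call $G$ a \emph{junction graph} if $\cD(G)$ is an arc diagram, and we assume this from now on.

The \emph{regions} of $G$ are the components of the complement of the points. A region is \emph{internal} if it contains no free end. Let $S$ be a set of regions. A point is a \emph{leaf} of $S$ if exactly one of its two sides lies in $S$, and is \emph{inner} if both do.

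A \emph{state} $x$ assigns a sign $x(m)$ to each pair $m$ of $\cZ$. It determines the idempotent $I(x)=\{m^{x(m)}\}$ of $\bA(\cD(G))$. We picture a state by an \emph{arrow} at each point, which follows the orientation of $\cZ$ if the sign of the pair is $+$ and opposes it otherwise.

\begin{definition}
A \emph{configuration} $(x,S,B)$ consists of a state $x$, a set $S$ of internal regions, and a set $B$ of inner points of $S$, subject to two conditions. The arrow at each leaf points into $S$, and each pair contains at most one \emph{visible} point, meaning a leaf or a point of $B$. The \emph{target} of the configuration is the state obtained from $x$ by changing the signs of the pairs that contain leaves.
\end{definition}

Let $C(G)\subset\bA(\cD(G))$ be spanned by the basis elements whose left and right idempotents come from states, and whose support is the preimage of a set of internal regions.

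\begin{lemma}\label{lem:config}
The configurations form a basis of $C(G)$, with the state on the left and the target on the right. The operations are as follows.
\begin{enumerate}[label=(\alph*)]
\item The differential of $(x,S,B)$ is the sum of the $(x,S,B\cup\{a\})$, over the inner points $a$ whose pair has no visible point.
\item The product $(x,S_1,B_1)(y,S_2,B_2)$ vanishes unless $y$ is the target of the first factor, $S_1\cap S_2=\emptyset$, and any two visible points of the two factors that lie in the same pair are equal. In that case it is $(x,S_1\cup S_2,B_1\cup B_2\cup L)$, where $L$ is the set of common leaves.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a basis element with left idempotent $I(x)$ and support over $S$, and fix a pair $m$. By symmetry, assume $x(m)=+$. A leaf $a\in m$ is a start on one copy of $\cZ$ and a finish on the other, and $a^+$ is the start exactly when the arrow points into $S$. Since $m^-\notin I(x)$, there is no departure in $m^-$. So the arrows at leaves in $m$ point into $S$, and any break over $m$ is in $m^+$. These leaves and breaks are all departures in $m^+$, so there is at most one of them.

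Conversely, these conditions imply $(*)$. The right idempotent contains $m^-$ but not $m^+$ if $m$ contains a leaf, and $m^+$ but not $m^-$ otherwise. This gives the basis. The pair $m^-$ is never horizontal, and $m^+$ is horizontal exactly when $m$ has no visible point. This gives (a).

For (b), suppose that each factor has a visible point in $m$. These give an arrival of the first factor and a departure of the second in the same pair of $\cD(G)$. So they must be the same point $a$, and since the supports are disjoint, $a$ is a common leaf. In the product, two chords are concatenated at $a^-$, and $a^+$ becomes a break.
\end{proof}

In particular, the factorizations of a configuration $(x,S,B)$ correspond to the ordered partitions $S=S_1\sqcup S_2$ such that
\begin{equation}\label{eq:factor}
\text{every point between $S_1$ and $S_2$ lies in $B$, and its arrow points into $S_1$.}
\end{equation}
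Since a pair has at most one visible point, each break of either factor carries the same arrow in that factor as it does in $x$.

Let $S_B\subset G$ be the union of the regions in $S$ and the inner points not in $B$. Define the \emph{degree} of a configuration to be the Euler characteristic of the homotopy type of $S_B$:
\begin{equation}\label{eq:deg}
\deg(x,S,B)=\sum_{R\in S}\chi(R)-\#\{\text{inner points}\}+|B|.
\end{equation}
By Lemma~\ref{lem:config}, degrees add under products, and $d$ raises the degree by one.

Call a configuration a \emph{tree} if $S_B$ is contractible. Fix a total order on the points of $\cZ$. For each break $b\in B$ of a tree, there is a unique embedded oriented loop $\gamma_b$ in $S_B\cup\{b\}$ that crosses $b$ in the direction of its arrow. Say that $b$ is \emph{positive} if $\gamma_b$ follows the orientation of $\cZ$ at the largest point that it crosses.

\begin{definition}\label{def:K}
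Let $\delta_G\in C(G)$ be the sum of all trees whose breaks are all positive. The \emph{junction module} $\K(G)$ is the type $D$ structure over $\bA(\cD(G))$ generated by the states, with
\[
\delta^1(x)=\sum_y I(x)\,\delta_G\,I(y)\otimes y.
\]
\end{definition}

\begin{proposition}\label{prop:MC}
We have $d\delta_G+\delta_G^2=0$, so $\K(G)$ is a type $D$ structure.
\end{proposition}
\begin{proof}
Let the points be $a_1<a_2<\cdots$. For a path $\gamma$ with endpoints in regions, let $\varepsilon(\gamma)$ be the sum of $\pm2^j$ over its crossings of the points $a_j$, with the sign $+$ when $\gamma$ follows $\cZ$. Then $\varepsilon$ is nonzero on every embedded loop that crosses a point, and a break $b$ is positive exactly when $\varepsilon(\gamma_b)>0$.

A configuration $(x,S,B)$ can occur in $d\delta_G$ or $\delta_G^2$ only if $S_B$ has exactly two components $T$ and $T'$, both contractible. Assume that this is so. A break with both sides in the same component has the same loop $\gamma_b$ in every term that contributes to $(x,S,B)$. So we may assume that all such breaks are positive. Divide the other breaks into the set $P$ of those whose arrow points from $T$ to $T'$, and the set $Q$ of those whose arrow points from $T'$ to $T$.

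Choose basepoints in $T$ and $T'$. For $b\in P\cup Q$, let $u_b$ be the value of $\varepsilon$ on a path in $T\cup\{b\}\cup T'$ from the first basepoint to the second. The embedded loop that enters $T'$ at $b$ and leaves it at $c$ has $\varepsilon=u_b-u_c$. In particular, the numbers $u_b$ are distinct.

The trees whose differential contains $(x,S,B)$ are the $(x,S,B\setminus\{c\})$ with $c\in P\cup Q$. Such a tree occurs in $\delta_G$ exactly when
\[
u_b>u_c\ \text{ for all } b\in P\setminus\{c\},\qquad u_b<u_c\ \text{ for all } b\in Q\setminus\{c\}.
\]
By~\eqref{eq:factor}, the term of $\delta_G^2$ with $T$ as first factor occurs exactly when $P=\emptyset$, and the term with $T'$ as first factor occurs exactly when $Q=\emptyset$. There are three cases.
\begin{itemize}
\item If $P$ and $Q$ are both empty, there are two products and no trees.
\item If exactly one is empty, there is one product and one tree. The point $c$ is the one that minimizes $u$ on $P$, or maximizes $u$ on $Q$.
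\item If neither is empty, there are no products. If $\max_Qu<\min_Pu$ there are two trees, given by the two extremal points, and otherwise there are none.
\end{itemize}
In each case the total is even.
\end{proof}

\begin{example}\label{ex:star}
If $G$ has no cycles, then no tree has a break, and the order plays no role. For $G=\cZ$, with no vertices, the trees are the chords of $\cZ$ with unmatched endpoints, and $\K(\cZ)$ is the type $DD$ identity bimodule. In a star there are also the trees containing the center, which have one leaf on each spoke. When the star is made of three matched intervals, these are the chord triples of~\cite[Section 7.1]{DLM}, so $\K(G)=\pi_*\mathsf T_{DDD}$.
\end{example}

\begin{example}
Let $(x,\{R,R'\},\{a,b\})$ be a configuration in which two contractible regions meet at exactly the two points $a$ and $b$, and both arrows point into $R$. It occurs once in $\delta_G^2$. It also occurs in the differentials of two trees, with breaks $\{a\}$ and $\{b\}$. Exactly one of these must be included, so neither the sum of all trees nor the sum of the unbroken trees would satisfy Proposition~\ref{prop:MC}.
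\end{example}

\subsection{The Heegaard diagram}
The \emph{junction} $J(G)$ is the $3$-manifold obtained from $F(\cZ)\times[-1,1]$ by attaching a prism for each vertex. The prism is the product of the polygon in $N(G)$ with $[0,1]$, and it is attached along the products of the corresponding sides of $F(\cZ)$ with $[-1,1]$. We keep the product sutures at the free ends, and orient $J(G)$ so that its bordered boundary is $F(-\cD(G))$.

\begin{theorem}\label{thm:junction}
For every junction graph $G$, and every order on its points,
\[
\pi_*\BSD(J(G))\simeq\K(G).
\]
\end{theorem}

Let $\HD(G)$ be obtained from the identity diagram $\HD(\cZ)$ by attaching the polygons of $N(G)$ to its sutured boundary. Its regions correspond to the regions of $G$, and each has an edge on $\cD(G)$.

\begin{lemma}\label{lem:HD}
The diagram $\HD(G)$ is a provincially admissible diagram for $J(G)$. Its generators correspond to the states, and the differential of $\pi_*\BSD(\HD(G))$ is given by an element $\delta_{\HD}\in C(G)$ of degree one. If $R$ is a contractible region without inner points, then every configuration $(x,\{R\},\emptyset)$ occurs in $\delta_\HD$.
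\end{lemma}
\begin{proof}
Every component of $\Sigma\setminus\beta$ meets $\cD(G)$, which has no circles, and so reaches the sutured boundary. The same holds for $\Sigma\setminus\alpha$, using the result of surgery on $\cD(G)$. So $\HD(G)$ is a bordered sutured diagram. Attaching a polygon to the sutured boundary of a Heegaard surface attaches a prism to the manifold, so $\HD(G)$ represents $J(G)$. There are no nonzero provincial domains, since each region has an edge on $\cD(G)$.

A generator occupies one of $\alpha_m^+$ and $\alpha_m^-$ for each $m$. Its idempotent is therefore $I(x)$ for a unique state $x$. By~\ref{B4}, a domain whose coefficient survives $\pi$ is a sum $D=\sum_{R\in S}R$ of distinct internal regions. The coefficient is then a configuration $(x,S,B)$.

Let $k_R$ be the number of sides of points that lie in $R$. Each such side contributes four corners to the corresponding region of $\HD(G)$. Two are on the boundary, and the other two are at the two intersection points on the relevant $\beta$-circle. Every generator contains exactly one of those two points. Thus
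\[
e(R)=\chi(R)-k_R,\qquad n_x(R)=n_y(R)=k_R/4.
\]
Let $S$ have $\ell$ leaves and $r$ inner points, so that $\sum_{R\in S}k_R=\ell+2r$. The configuration has $\ell$ starts in $\cD(G)$. By~\eqref{eq:iota},
\begin{equation}\label{eq:index}
e(D)+n_x(D)+n_y(D)-\iota(x,S,B)=\sum_{R\in S}\chi(R)-\frac{\ell+2r}{2}+\frac\ell2+|B|=\deg(x,S,B).
\end{equation}
So $\delta_\HD$ has degree one, by~\ref{B4}. In the last statement the leaves of $R$ lie in distinct pairs, so the region is a polygon as in~\ref{B5}.
\end{proof}

\subsection{Computation of the junction modules}
Lemma~\ref{lem:HD} does not determine $\delta_\HD$ in general, but it does so up to isomorphism after a subdivision. Let $G^+$ be obtained from $G$ by adding one auxiliary pair in each segment of $\cZ$. Both ends of each new interval are free. Then $\cD(G^+)$ is obtained from $\cD(G)$ by adding auxiliary pairs, so $G^+$ is a junction graph. The new points cut $G^+$ into contractible pieces, each of which contains exactly one old point, vertex, or free end. In particular, all regions of $G^+$ are contractible.

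As a complex, $C(G^+)$ is the direct sum of the subcomplexes $C(x,S)$ spanned by the configurations with given $x$ and $S$.

\begin{lemma}\label{lem:H1}
The homology of $C(x,S)\subset C(G^+)$ vanishes in degree one, unless $S$ is a single region without inner points.
\end{lemma}
\begin{proof}
Suppose that some new point $b$ is inner. Its partner is adjacent to no internal region, so it is never visible. Let $h$ remove $b$ from $B$ when $b\in B$, and be zero otherwise. By Lemma~\ref{lem:config}(a), $dh+hd$ is the identity, and the complex is acyclic.

Otherwise, each component of $S_\emptyset$ is either one region or the union of the two regions adjacent to an old point. These components are contractible, so the degree of $(x,S,B)$ is their number plus $|B|$. A configuration of degree one thus has $S_\emptyset$ connected and $B=\emptyset$. If $S$ consists of two regions meeting at an old point $a$, then its leaves are new points, so the pair of $a$ has no visible point. Hence $d(x,S,\emptyset)=(x,S,\{a\})\neq0$, and there is no nonzero cycle of degree one.
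\end{proof}

\begin{lemma}\label{lem:rigid}
There is an isomorphism $\pi_*\BSD(\HD(G^+))\cong\K(G^+)$.
\end{lemma}
\begin{proof}
Grade $C(G^+)$ also by the \emph{size} $|S|$, which is additive under products and preserved by $d$. Put $\delta=\delta_{G^+}$ and $\delta'=\delta_\HD$. Both have degree one and satisfy $d\xi=\xi^2$, and all their terms have positive size. By Lemma~\ref{lem:HD}, they agree on the single regions without inner points.

Suppose that they agree in sizes less than $n$, and let $\Delta$ be the part of $\delta+\delta'$ of size $n$. The parts of $\delta^2$ and $\delta'^2$ of size $n$ involve only smaller sizes, so $d\Delta=0$. Moreover, $\Delta$ has no term that is a single region without inner points. By Lemma~\ref{lem:H1}, $\Delta=dh$ for some $h$ of degree zero and size $n$.

The element $g=1+h$ of $C(G^+)$ is invertible, since $h$ is nilpotent. It defines an isomorphism between the type $D$ structures given by $\delta'$ and by
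\[
\delta''=(g\delta'+dg)g^{-1}.
\]
The element $\delta''$ has degree one, and it equals $\delta'+dh$ in sizes at most $n$. So it agrees with $\delta$ in those sizes. Replace $\delta'$ by $\delta''$ and repeat. The process ends because sizes are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junction}]
Extend the order on the points of $G$ to $G^+$ so that the new points are smaller than the old ones. Each new pair $n$ gives auxiliary pairs $n^+$ and $n^-$ in $\cD(G^+)$. Let $\cD'$ be obtained from $\cD(G)$ by adding only the pairs $n^+$. We have homomorphisms
\[
\Alg(\cD(G^+))\xrightarrow{\ q\ }\Alg(\cD')\xleftarrow{\ i\ }\Alg(\cD(G)),
\]
which commute with $\pi$.

Erasing the pairs $n^-$ from $\HD(G^+)$ gives the diagram $\HD(G)$, punctured at the new points on $\cZ\times\{1\}$. By the two parts of Lemma~\ref{lem:aux},
\begin{equation}\label{eq:geo}
q_*\BSD(\HD(G^+))\simeq i_*\BSD(\HD(G)).
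\end{equation}

On the combinatorial side, the states that survive $q$ are those with $x(n)=-$ for all new pairs $n$. They correspond to the states of $G$. A configuration starting at such a state survives $q$ exactly when none of its visible points is new. It is then a configuration of $G$, with the same space $S_B$. Each loop $\gamma_b$ crosses the old point $b$, so its largest point is old, and positivity has the same meaning in both graphs. Therefore
\begin{equation}\label{eq:comb}
q_*\K(G^+)=i_*\K(G).
\end{equation}

Combining~\eqref{eq:geo}, Lemma~\ref{lem:rigid}, and~\eqref{eq:comb} gives $i_*\pi_*\BSD(\HD(G))\simeq i_*\K(G)$. Since $i$ is an isomorphism onto $p\bA(\cD')p$, the functor $i_*$ is an isomorphism on morphism complexes. The theorem follows.
\end{proof}

\section{Cornered modules for cornered 3-manifolds}\label{sec:cornered}

\subsection{Cornered manifolds and gluing patterns}
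\begin{definition}
A \emph{cornered $3$-manifold} is a bordered sutured manifold $Y$ whose bordered boundary is parametrized by a cornered arc diagram $\cW$. Its faces are the surfaces $F(\cZ_i)$, and its corners are the arcs $c\times[0,1]\subset F(\cW)$ over the corners $c$ of $\cW$. Forgetting the corners gives its \emph{smoothing}, and a Heegaard diagram for $Y$ is one for the smoothing.

A \emph{gluing pattern} is a collection of disjoint pairs of faces, with identifications $\cZ_j\cong-\cZ_i$ under which the ends lying at corners correspond.
\end{definition}

Fix a gluing pattern. Let $Y^\sharp$ be the glued manifold, and let $G$ be the quotient of $\cW$. The arc diagram underlying $G$ consists of one face from each glued pair, together with the unglued faces. The vertices of $G$ are the images of the corners.

Each corner joins two consecutive ends at a vertex. If all the faces at the vertex are glued, this orders its ends cyclically, and the vertex corresponds to an arc through the interior of $Y^\sharp$. Otherwise it orders them linearly, and the first and last ends belong to unglued faces. We then close up the linear order to a cyclic one. Such a vertex corresponds to a corner of $Y^\sharp$, at which these two ends are joined.

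The unglued faces, joined in this way, form a $1$-manifold with matched points $\cW^\sharp$. Saying that $Y^\sharp$ is a cornered $3$-manifold means that $\cW^\sharp$ is an arc diagram. This is automatic when all faces are glued, and we assume it in general. By construction,
\[
\cD(G)=\cW\sqcup-\cW^\sharp.
\]
So $G$ is a junction graph, and $\K(G)$ is a type $D$ structure over $\bA(\cW)\otimes\bA(-\cW^\sharp)$.

\begin{lemma}\label{lem:top}
As bordered sutured manifolds, $Y^\sharp\cong Y\cup_{F(\cW)}J(G)$.
\end{lemma}
\begin{proof}
A regular neighborhood of the image of $F(\cW)$ in $Y^\sharp$ consists of a thickening of each face and a prism around each arc to which corners are identified. With its sutures, this is $J(G)$. The closure of its complement is $Y$ with a collar of $F(\cW)$ removed.
\end{proof}

If no faces are glued, then $G$ is $\cW$ with bivalent vertices at the corners, and its junction module is $\K(\cW)$.

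\subsection{Definition of the cornered modules}
Let $\mathsf P_\cW=(\bA(\cW)\otimes\bA(-\cW))\boxtimes\K(\cW)$. This is a finite-dimensional differential module with commuting left actions of $\bA(\cW)$ and $\bA(-\cW)$. For a type $D$ structure $N$ over $\bA(-\cW)$, put
\[
\Psi(N)=\Hom_{\bA(-\cW)}\bigl(\mathsf P_\cW,\ \bA(-\cW)\boxtimes N\bigr),
\]
a right differential module over $\bA(\cW)$. This way of passing from type $D$ to type $A$ follows~\cite{LOT3}.

\begin{definition}
Given a provincially admissible diagram $\HD$ for a cornered $3$-manifold $Y$, set
\[
\CDa(Y)=\pi_*\BSD(\HD),\qquad \CAa(Y)=\Psi(\CDa(Y)).
\]
\end{definition}

\subsection{Proofs of the invariance and pairing theorems}
\begin{lemma}\label{lem:model}
Let $M$ be a right differential $\bA(\cW)$-module such that $\pi^*M$ is quasi-isomorphic to $\BSA(Y)$. Then $\CDa(Y^\sharp)\simeq M\boxtimes\K(G)$ for every gluing pattern.
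\end{lemma}
\begin{proof}
Let $N$ be the bounded type $DD$ bimodule of an admissible diagram for $J(G)$. Quasi-isomorphisms of $A_\infty$-modules are homotopy equivalences~\cite[Section 2.4]{LOT2}. So Lemma~\ref{lem:top} and~\ref{B2} give
\[
\BSD(Y^\sharp)\simeq\BSA(Y)\boxtimes N\simeq(\pi^*M)\boxtimes N.
\]
Pushing forward to $\bA(-\cW^\sharp)$ gives $\CDa(Y^\sharp)\simeq M\boxtimes\pi_*N$. By Theorem~\ref{thm:junction}, $\pi_*N\simeq\K(G)$.
\end{proof}

\begin{lemma}\label{lem:unit}
The functor $M\mapsto M\otimes_{\bA(\cW)}\mathsf P_\cW$ is an equivalence of derived categories, and the natural map $M\to\Psi(M\boxtimes\K(\cW))$ is a quasi-isomorphism for every $M$.
\end{lemma}
\begin{proof}
Let $N$ be a bounded type $DD$ bimodule for the identity cobordism of $F(\cW)$. By Theorem~\ref{thm:junction}, $\mathsf P_\cW$ is homotopy equivalent to the module associated to $\pi_*N$. Because $N$ is bounded, that module is an iterated cone of summands of free bimodules. So $-\otimes\mathsf P_\cW$ and $\Hom(\mathsf P_\cW,-)$ preserve quasi-isomorphisms, and they are adjoint on derived categories.

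The first of these functors is the composite of $\pi^*$, tensoring with $N$, and derived induction along $\pi$. The outer two are equivalences by Lemma~\ref{lem:qi}. The middle one is an equivalence by~\ref{B2} and~\ref{B3}, with inverse given by the type $AA$ bimodule of the identity cobordism. Hence the unit of the adjunction is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The finiteness statements hold by definition. Invariance follows from~\ref{B1}, since $\pi_*$ and $\Psi$ preserve homotopy equivalences.

For a disjoint union, use nice diagrams. Every domain that they count lies in one component, so $\CDa$ is a tensor product. Every tree also lies in one component, so $\K(\cW)$ is a tensor product as well. Therefore so is $\CAa$.

Finally, choose $M$ with $\pi^*M\simeq\BSA(Y)$. Lemma~\ref{lem:model}, with no faces glued, gives $\CDa(Y)\simeq M\boxtimes\K(\cW)$. By Lemma~\ref{lem:unit}, $M$ is quasi-isomorphic to $\Psi(\CDa(Y))=\CAa(Y)$.
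\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Theorem~\ref{thm:inv}, we may take $M=\CAa(Y)$ in Lemma~\ref{lem:model}. If all faces are glued, then $\cW^\sharp$ is empty and $\CDa(Y^\sharp)=\SFC(Y^\sharp)$.
\end{proof}

The gluing operation makes sense for any right differential $\bA(\cW)$-module $M$: put $M^\sharp=\Psi(M\boxtimes\K(G))$. Theorem~\ref{thm:pair} gives $\CAa(Y^\sharp)\simeq\CAa(Y)^\sharp$. The operation is associative even on modules that do not come from $3$-manifolds.

\begin{corollary}
Suppose that a gluing pattern is carried out in two stages, and that the intermediate boundary is an arc diagram. For every $M$, gluing in two stages and gluing all at once give quasi-isomorphic modules.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:junction} and the proof of Lemma~\ref{lem:unit}, $\pi^*(M^\sharp)$ is obtained from $\pi^*M$ by tensoring first with the type $DD$ bimodule of $J(G)$ and then with the type $AA$ identity bimodule. By~\ref{B2}, this amounts to tensoring with $\BSDA(J(G))$. The union of the junctions of the two stages is the junction of the whole pattern, as both are regular neighborhoods of the same union of faces. Apply~\ref{B2} once more.
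\end{proof}

\subsection{Gradings}\label{sec:gr}
Zarev grades $\Alg(\cZ)$ by a noncommutative group, and the modules by sets on which the group acts~\cite{Z1}. The group grading descends to $\bA(\cZ)$.

\begin{proposition}
The grading of the generators of $\HD(G)$ is a grading of $\K(G)$, and the equivalence in Theorem~\ref{thm:junction} can be taken to be a graded isomorphism.
\end{proposition}
\begin{proof}
The regions of a tree form a domain from its state to its target, and this domain has index one by~\eqref{eq:index}. That proves the first statement.

Let $f\colon\K(G)\to\pi_*\BSD(\HD(G))$ be a homotopy equivalence. Neither differential has an idempotent term, so the idempotent part of $f$ is invertible. Distinct states have distinct idempotents, so that part is the identity. Let $f_0$ be the sum of the terms $x\mapsto a\otimes y$ of $f$ with $\gr(a)\gr(y)=\gr(x)$. Both differentials are homogeneous, so $f_0$ is a cycle. It is the identity plus a nilpotent term, hence an isomorphism.
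\end{proof}

The bordered sutured pairing theorem respects gradings. So the equivalence in Lemma~\ref{lem:model} is graded whenever $M$ is a graded model for $\BSA(Y)$.

\section{Closed manifolds and triangulations}\label{sec:closed}

\subsection{General decompositions}
The requirement that corners run from $R_-$ to $R_+$ does not restrict the decompositions to which Theorem~\ref{thm:pair} applies. Let $X$ be a compact two-dimensional polyhedron in a $3$-manifold $Y$, meeting $\bdy Y$ transversely in a graph, possibly with circle components. Suppose that $X$ is stratified into orientable faces, one-dimensional \emph{seams}, and vertices, with any positive number of sheets along each seam. Cutting along $X$ divides $Y$ into \emph{chambers}.

\begin{proposition}\label{prop:any}
Let $(Y,\Gamma)$ be a sutured manifold with sutures on every boundary component. Suppose that $X$ has no vertices, closed seams, or closed faces. After an isotopy of $\Gamma$, the chambers form a cornered $3$-manifold with a gluing pattern that recovers $(Y,\Gamma)$. One can arrange that every component of $G$ is a star or an interval.
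\end{proposition}
\begin{proof}
By finger moves of $\Gamma$ across the endpoints of the seams, arrange that each seam has one endpoint in $R_-$ and one in $R_+$. By further finger moves, arrange that $\Gamma$ crosses every edge and every circle of the graph $X\cap\bdy Y$.

Mark one suture point on each seam. Each face is now a sutured surface with suture points on every boundary component. So it is parametrized by an arc diagram~\cite{Z1}, and we can take the seams to be among its sides. The same condition on boundary components holds for the smoothed union of the faces of a chamber. Therefore the concatenation $\cW$ has no circles, either before or after surgery.

The intervals in the arc diagram of a face correspond to the arcs in which its boundary meets $R_+$. Since $\Gamma$ crosses every edge of $X\cap\bdy Y$, each such arc contains at most one endpoint of a seam. So every interval has a free end, which gives the last statement.
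\end{proof}

Now let $Y$ be closed and connected, and let $X$ be arbitrary. Remove $n\geq1$ small balls that contain all the vertices and meet each closed seam and closed face. Put one suture on each new boundary sphere. Proposition~\ref{prop:any} applies to the resulting sutured manifold $Y(n)$, and
\begin{equation}\label{eq:balls}
\SFC(Y(n))\simeq\CFa(Y)\otimes(\FF_2^2)^{\otimes(n-1)}
\end{equation}
by~\cite[Section 9]{Ju}. Joining the balls by thin tubes transverse to $X$ reduces $n$ to $1$. Thus Theorem~\ref{thm:pair} computes $\CFa(Y)$ itself from any such decomposition.

\begin{example}
Consider a $3$-manifold whose boundary is divided into faces by any number of disjoint circles, as in~\cite[Section 11]{DLM}, with no closed face. Choose a basepoint and an orientation on each circle. Remove a neighborhood of each basepoint. This exposes a bigon whose tips are the two ends of the remaining arc of the circle, and we separate the tips by one suture. The result is a cornered $3$-manifold in our sense. When such manifolds are glued, respecting these choices, $G$ has one star for each resulting circle. The differential of $\K(G)$ is then the sum described in Example~\ref{ex:star}.
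\end{example}

\subsection{The state sum}
\begin{proof}[Proof of Theorem~\ref{thm:state}]
We allow triangulations in which simplices have self-identifications. Remove a small ball around each vertex, so that the tetrahedra become truncated tetrahedra with four hexagonal faces. Each boundary sphere is a triangulated vertex link. Orient the edges of the triangulation arbitrarily. Call a vertex of a link negative if it is the initial end of an edge, and positive otherwise.

In each link, form the following graph. Its vertices are the centers of the triangles, the midpoints of the edges, and the negative vertices. Its edges are the spokes joining the center of each triangle to the midpoints of its sides and to its negative corners. The graph is connected. Choose a spanning tree, and let $R_-$ be a thin regular neighborhood of it. Then $R_-$ is a disk containing exactly the negative vertices, so the link carries one suture.

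This suture crosses each edge of the link twice near its midpoint, and once more near each negative endpoint. So the conditions arranged in the proof of Proposition~\ref{prop:any} already hold. Each hexagon has $6+3$ suture points on its three link edges, and one on each of its three seams. A disk with twelve suture points is parametrized by an arc diagram with six intervals and five pairs, and there are finitely many such parametrizations up to isotopy. Choose one for each hexagon.

Each truncated tetrahedron is now a cornered $3$-ball $T_t$. It is determined by the orientations of its six edges, the spokes of the spanning trees in its four corner triangles, and the parametrizations of its four faces. So only finitely many cornered $3$-balls arise.

By Theorems~\ref{thm:inv} and~\ref{thm:pair} and formula~\eqref{eq:balls},
\[
\CFa(Y)\otimes(\FF_2^2)^{\otimes(v-1)}\simeq\Bigl(\bigotimes_t\CAa(T_t)\Bigr)\boxtimes\K(G).
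\]
A state of $G$ is a choice of five signs for each triangle, which gives the stated vector space. The graph $G$ consists of intervals and one star for each edge $e$ of the triangulation. So a tree either lies within one interval of a triangle $f$, or contains the center of the star of an edge $e$. Let $\delta_f$ and $\delta_e$ act by the sums of the trees of these two kinds. The chords of such a tree lie on the two sides of $f$, or on the sides of the triangles around $e$. Hence they act only on the tetrahedra containing $f$ or $e$.
\end{proof}

Each of the finitely many modules $\CAa(T_t)$ can be computed once and for all, from a nice diagram~\cite{Z1} or by the algorithm of~\cite{AL}.

\begin{thebibliography}{LOT18}

\bibitem[AL19]{AL} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier \textbf{69} (2019); arXiv:1708.05121.

\bibitem[BL94]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

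\bibitem[CM22]{CM} W.~Chang and A.~Manion, \emph{Compatibility in Ozsv\'ath--Szab\'o's bordered HFK via higher representations}, arXiv:2207.00549.

\bibitem[DLM19]{DLM} C.~L.~Douglas, R.~Lipshitz, and C.~Manolescu, \emph{Cornered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{262} (2019); arXiv:1309.0155.

\bibitem[DM14]{DM} C.~L.~Douglas and C.~Manolescu, \emph{On the algebra of cornered Floer homology}, J. Topol. \textbf{7} (2014), 1--68.

\bibitem[Juh06]{Ju} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[LOT11]{LOT3} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. \textbf{2} (2011), 381--449.

\bibitem[LOT14]{LOT4} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Computing $\HFa$ by factoring mapping classes}, Geom. Topol. \textbf{18} (2014), 2547--2681.

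\bibitem[LOT15]{LOT2} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT18]{LOT1} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem[Man20]{Ma} A.~Manion, \emph{Trivalent vertices and bordered knot Floer homology in the standard basis}, arXiv:2012.07184.

\bibitem[MR20]{MRo} A.~Manion and R.~Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.

\bibitem[OS04]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[SZ26]{SZ} V.~Shende and P.~Zhou, \emph{Topological algebra of symplectic geometry of symmetric powers}, arXiv:2604.01208.

\bibitem[Tut54]{Tu} W.~T.~Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

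\bibitem[Zar09]{Z1} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem[Zar10]{Z2} R.~Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.

\end{thebibliography}
\end{document}
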